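\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

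\title[Nonlinear Helmholtz equation below the Stein--Tomas exponent]{Standing waves of the periodic nonlinear Helmholtz equation at and below the Stein--Tomas exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real standing wave solutions of
$$
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\qquad u\in W^{2,p}(\R^N),
$$
with a bounded, nonnegative, periodic weight $Q\not\equiv0$. Ev\'equoz and Weth found such solutions for $\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2}$. We prove existence at the lower endpoint and on an interval of exponents below it. For $N\ge4$ this holds for every $Q$ and every $k>0$ outside a set which is finite or a sequence tending to zero. For $N=3$, where the endpoint is the cubic equation, it holds for all but finitely many $k$ above an explicit threshold. At the endpoint, compactness can be lost along beams governed by the mass-critical Schr\"odinger equation. We exclude these beams by means of a Bragg resonance between their harmonics and the weight.
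\end{abstract}

\maketitle

\section{Introduction}

Time-harmonic solutions of a nonlinear wave or Klein--Gordon equation, at frequencies in the continuous spectrum, are described by the nonlinear Helmholtz equation
\begin{equation}\label{eq:NLH}
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\qquad u\in W^{2,p}(\R^N).
\end{equation}
Here $N\ge3$ and $k>0$. Its solutions oscillate and decay too slowly for the usual energy to be finite. Ev\'equoz and Weth \cite{EW} overcame this difficulty by applying a dual variational method to the integral equation
\begin{equation}\label{eq:int}
u=\mR_k\bigl(Q|u|^{p-2}u\bigr),
\end{equation}
where $\mR_k$ is the real part of the outgoing resolvent of $-\Delta-k^2$. The real solutions obtained in this way are standing waves whose far field is determined by $f=Q|u|^{p-2}u$ through the relation
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\frac1R\int_{B_R}\Bigl|u(x)-\sqrt{\frac\pi2}\,\frac{k^{\frac{N-3}2}}{|x|^{\frac{N-1}2}}\Re\Bigl[e^{ik|x|-\frac{i(N-3)\pi}4}\wh f\Bigl(\frac{kx}{|x|}\Bigr)\Bigr]\Bigr|^2dx=0 .
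\end{equation}
We reserve the letter $q$ for the Stein--Tomas exponent,
$$
q:=\frac{2(N+1)}{N-1}.
$$
By \cite[Theorem 1.1]{EW}, problem \eqref{eq:NLH}, \eqref{eq:far} has a nontrivial solution if $q<p<\frac{2N}{N-2}$ and
\begin{equation}\label{eq:Q}
Q\in L^\infty(\R^N)\ \text{ is $\Z^N$-periodic},\qquad Q\ge0,\qquad Q\not\equiv0 .
\end{equation}

This theorem has been extended in several directions. Ev\'equoz obtained infinitely many solutions in the same range \cite{Ev1} and treated the planar case \cite{Ev2}. The upper endpoint $p=\frac{2N}{N-2}$ was studied by Ev\'equoz and Ye\c sil \cite{EY}. For $p\le q$, the results known to us are of two kinds. The first kind requires decay of $Q$ \cite[Theorem 1.2]{EW}, radial symmetry \cite{BCM,MMP}, or block-radial symmetry and a thin support \cite{WY}. The second kind, due to Guti\'errez \cite{Gu} and Mandel \cite{Ma}, gives small solutions close to a prescribed nonzero Herglotz wave. That wave is added to the right-hand side of \eqref{eq:int}, so these solutions do not satisfy \eqref{eq:far}. We know of no existence result for \eqref{eq:NLH}, \eqref{eq:far} with a nonconstant periodic weight and $p\le q$. In particular, the cubic equation in $\R^3$ is not covered. Our main results are the following, where $\wh Q(m)$ denotes the $m$-th Fourier coefficient of $Q$ and
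$$
\Gamma_Q:=\{m\in\Z^N\setminus\{0\}:\ \wh Q(m)\ne0\}.
$$

\begin{theorem}\label{thm:main}
Let $N\ge4$ and assume \eqref{eq:Q}. There is a set
$$
E\subset\{\pi|m|/l:\ m\in\Gamma_Q,\ l\in\N\},\qquad E\cap[a,\infty)\ \text{ finite for every }a>0,
$$
with the following property. For each $k\in(0,\infty)\setminus E$ there exists $p_0<\frac{2(N+1)}{N-1}$ such that \eqref{eq:NLH}, \eqref{eq:far} has a nontrivial real strong solution whenever $p_0<p<\frac{2N}{N-2}$. The solution belongs to $W^{2,s}(\R^N)\cap\cC^{1,\alpha}(\R^N)$ for $p\le s<\infty$ and $0<\alpha<1$.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $N=3$ and assume \eqref{eq:Q}. Put $k_Q:=\frac\pi2\min_{m\in\Gamma_Q}|m|$, with $k_Q:=0$ for constant $Q$. There is a finite set $E\subset\{\pi|m|/l: m\in\Gamma_Q,\ l=1,2\}$ such that the conclusion of Theorem~\ref{thm:main} holds for every $k\in(k_Q,\infty)\setminus E$. In particular, it holds for the cubic equation $p=4$.
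\end{theorem}

If $k^2/\pi^2$ is irrational, for instance if $k=1$, then $k\notin E$. For such $k$, Theorem~\ref{thm:main} enlarges the range of \cite{EW} with no additional assumption on $Q$. At $p=q$ we obtain a dual ground state.

\begin{theorem}\label{thm:ground}
Let $N,Q,k$ be as in Theorem~\ref{thm:main} or~\ref{thm:three}, with $Q$ nonconstant. Then every maximizing sequence for
$$
\sup\Bigl\{\int_{\R^N}Qg\,\mR_k(Qg)\,dx:\ g\text{ real},\ \int_{\R^N}Q|g|^{q'}dx=1\Bigr\}
$$
has a subsequence which converges in $L^{q'}(Q\,dx)$ after integer translations.
\end{theorem}

Since \eqref{eq:far} describes decay of order $|x|^{\frac{1-N}2}$, the natural goal is existence for all $k>0$ and $\frac{2N}{N-1}<p<\frac{2N}{N-2}$. We do not reach it. The number $p_0$ comes from a compactness argument and depends on $N$, $Q$ and $k$. The case $k\in E$ remains open for $p\le q$, as does the case $N=3$, $k\le k_Q$.

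We now describe the method and the plan of the paper. The nonvanishing theorem \cite[Theorem 3.1]{EW} fails at $p=q$, because a sequence may spread along a beam of width $\eps^{-1}$ and length $\eps^{-2}$. Section~\ref{sec:res} identifies the limit of the resolvent on such beams. Section~\ref{sec:nonv} shows that they are the only new obstruction. For this we combine the refined Stein--Tomas theorem of Frank, Lieb and Sabin \cite{FLS} with the decomposition of Christ and Kiselev \cite{CK}. In Section~\ref{sec:dual}, compactness is reduced to a strict inequality between two best constants, in the manner of Brezis and Nirenberg \cite{BN}. A real beam concentrates at two antipodal frequencies. This mechanism, and its treatment by local smoothing, come from the work of Christ and Shao \cite{CS} and of \cite{FLS} on maximizers for the Stein--Tomas inequality.

For $N\ge4$, the strict inequality in \cite{FLS} is conditional on the conjecture that Gaussians maximize the Strichartz inequality. We do not know the maximizers of our limit problem either, and Section~\ref{sec:strict} shows how to do without them. A beam in direction $\omega$ generates the frequencies $jk\omega+2\pi m$, with $j$ odd. We aim the beam so that one of them lies at a small distance $\delta\gg\eps$ outside the sphere of radius $k$. This gains an amount of order $\eps^2/\delta$, whereas the error of the beam approximation is $o(\eps)$. If $N\ge4$, then $q$ is not an even integer and all odd $j$ occur. If $N=3$, only $|j|\le3$ occur, which explains the threshold $k_Q$.

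Theorem~\ref{thm:ground} is proved in Section~\ref{sec:end}. Section~\ref{sec:below} treats $p<q$, where $\mR_k$ no longer maps $L^{p'}$ to $L^p$. There we add a constraint and show that it is inactive, in the spirit of the penalization method of \cite{dPF}. The appendix contains a regularity argument.

Our notation is as follows. Points of $\R^N=\R^{N-1}\times\R$ are written $x=(y,t)$, frequencies $\zeta=(\xi,\tau)$, and we put $D_\eps(y,t):=(\eps y,\eps^2t)$ and $\zeta^\circ:=\zeta/|\zeta|$. The Fourier transform $\cF f=\wh f$ is unitary, $\psi(D)$ is the multiplier with symbol $\psi$, and $\ps fg=\int f\bar g$. The norm of $L^s=L^s(\R^N)$ is $\|\cdot\|_s$, and that of $L^s_Q:=L^s(Q\,dx)$ is $|\cdot|_s$.

After replacing $Q$ by a multiple of $Q(\cdot/k)$, we may assume that the wave number is $1$ and that $Q$ is $k\Z^N$-periodic with mean value $1$. We then write $\mR=\mR_1$ and
$$
Q(x)=\sum_{\mu\in\frac{2\pi}k\Z^N}Q_\mu e^{i\mu\cdot x},\qquad |Q_\mu|\le Q_0=1,
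$$
with $Q_\mu:=0$ for all other $\mu\in\R^N$. We call $\mu$ \emph{active} if $\mu\neq0$ and $Q_\mu\ne0$.

\section{Resolvent estimates and beam asymptotics}\label{sec:res}

Functions are complex-valued in this section and the next. The operator $\mR$ is the multiplier with symbol $\pv(|\zeta|^2-1)^{-1}$. We use the following known facts.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(i)] {\rm(Kenig, Ruiz and Sogge \cite{KRS})} The operators $(-\Delta-1-i\eta)^{-1}$, $\eta\in\R\setminus\{0\}$, and $\mR$ are uniformly bounded from $L^{q'}$ to $L^q$.
\item[(ii)] {\rm(Guti\'errez \cite[Theorem 6]{Gu})} If $\frac{2N}{N-1}<s\le q$ and $\frac1b=\frac1s+\frac2{N+1}$, then $\mR:L^b\to L^s$ is bounded.
\item[(iii)] {\rm(\cite[Propositions 2.7, A.1 and Lemma 4.1]{EW})} The map $\mR:L^{q'}\to L^q_\loc$ is compact. For real $f\in L^{q'}$, the function $u=\mR f\in W^{2,q'}_\loc$ solves $-\Delta u-u=f$ and satisfies \eqref{eq:far} with $k=1$.
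\end{itemize}
\end{theorem}

For $0<\eps\le1$ we define an isometry of $L^s$ by
$$
T^s_\eps f(x):=\eps^{-\frac{N+1}s}e^{-it/\eps^2}f(D_\eps^{-1}x).
$$
The operators $K_\eps:=T^q_\eps\,\mR\,(T_\eps^{q'})^{-1}:L^{q'}\to L^q$ all have the same norm. As $\frac{N+1}{q'}-\frac{N+1}q=2$, the symbol of $K_\eps$ is
$$
\pv\frac1{2\tau+|\xi|^2+\eps^2\tau^2}.
$$
For $\eps=0$ this symbol defines the operator
\begin{equation}\label{eq:K0}
K_0F(t)=\frac i4\int_\R\sgn(t-s)\,U_0(t-s)F(s)\,ds,\qquad U_0(t):=e^{it\Delta_y/2},
\end{equation}
where $F(s)=F(\cdot,s)$. Let $P_\eps$ be the multiplier with symbol $1_{\{\tau>-\eps^{-2}\}}$. Recall that characteristic functions of products of intervals are uniformly bounded multipliers on $L^s$ for $1<s<\infty$.

Finally, put $\lambda_\eps(\xi):=\eps^{-2}(1-\sqrt{1-\eps^2|\xi|^2})$ and $U_\eps(t):=e^{-it\lambda_\eps(D_y)}$, acting on functions $b\in L^2(\R^{N-1})$ with spectrum in $\{|\xi|\le\frac1{2\eps}\}$. With $\check g(x):=(2\pi)^{-N/2}\int_{\Sph^{N-1}}e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega)$, we have
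\begin{equation}\label{eq:ext}
U_\eps(\cdot)b=\sqrt{2\pi}\;T^q_\eps\check g\qquad\text{for}\quad g(\omega',\omega_N)=\eps^{-\frac{N-1}2}\,\omega_N\,\wh b(\omega'/\eps)\,1_{\{\omega_N>0\}}.
\end{equation}

\begin{lemma}\label{lem:conv}
As $\eps\to0$, the following limits hold in $L^q$.
\begin{itemize}
\item[(i)] If $b_\eps\to b$ in $L^2(\R^{N-1})$ with spectra in a fixed ball, then $U_\eps(\cdot)b_\eps\to U_0(\cdot)b$.
\item[(ii)] $K_0:L^{q'}\to L^q$ is bounded, and $K_\eps F\to K_0F$, $P_\eps K_\eps F\to K_0F$ for $F\in L^{q'}$.
\item[(iii)] $K_\eps(e^{ilt/\eps^2}F)\to0$ for $F\in L^{q'}$ and $l>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ext} and the Stein--Tomas inequality, $\|U_\eps(\cdot)b\|_q\le C\|b\|_2$. So we may assume $b_\eps=b$ and $\wh b\in\cC^\infty_c$. The convergence is then pointwise, and stationary phase gives the uniform majorant $C(1+|x|)^{\frac{1-N}2}\in L^q$.

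For (ii) and (iii) we may assume $\wh F\in\cC^\infty_c$, by uniform boundedness. We have
$$
2\tau+|\xi|^2+\eps^2\tau^2=(\tau+\lambda_\eps)(2+\eps^2\tau-\eps^2\lambda_\eps).
$$
Hence, for small $\eps$, the function $P_\eps K_\eps F=K_\eps F$ is given by \eqref{eq:K0} with $U_0,F$ replaced by $U_\eps,F_\eps$, where $\wh F_\eps=2\wh F/(2+\eps^2\tau-\eps^2\lambda_\eps)$. Since $F_\eps\to F$ in $\cS$, (ii) follows from (i) and Minkowski's inequality. In (iii), the shifted symbol and all its derivatives are $O(\eps^2)$ on $\supp\wh F$.
\end{proof}

The next lemma is a form of local smoothing.

\begin{lemma}\label{lem:loc}
If $\eps_n\to0$ and $F_n\weakto F$ in $L^{q'}$, then $P_{\eps_n}K_{\eps_n}F_n\to K_0F$ and $K_0F_n\to K_0F$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conv}(ii) and duality, $w_n:=P_{\eps_n}K_{\eps_n}F_n\weakto K_0F$ in $L^q$. We show that $(w_n)$ is precompact in $L^2(B_R)$.

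Choose a real $\phi\in\cS(\R)$ with $\supp\wh\phi\subset[-1,1]$ and $\phi\ge1$ on $[-R,R]$, and let $\Phi(y_1):=\int_{-\infty}^{y_1}\phi^2$. Let $h\in L^2\cap L^{q'}$ have spectrum in $\{\xi_1\ge\Lambda\}$, where $\Lambda\ge2$. For $\eta\ne0$, let $z\in H^2$ solve
$$
(-2i\partial_t-\Delta_y-\eps^2\partial_t^2-i\eta)z=h .
$$
Then $\|z\|_q\le C\|h\|_{q'}$ by Theorem~\ref{thm:known}(i) and scaling. Testing with $\bar z$ and taking imaginary parts gives $|\eta|\|z\|_2^2\le C\|h\|_{q'}^2$. Testing with $\Phi\bar z$ then gives
$$
(\Lambda-1)\|\phi z\|_2^2\le\Im\int\overline{\phi z}\,\partial_{y_1}(\phi z)=\Im\int\Phi\bar zh+\eta\int\Phi|z|^2\le C\|h\|_{q'}^2 ,
$$
where the first inequality holds because $\phi z$ has spectrum in $\{\xi_1\ge\Lambda-1\}$. Letting $\eta\to0^\pm$, we get $\|K_\eps h\|_{L^2(B_R)}\le C\Lambda^{-1/2}\|h\|_{q'}$. The same argument applies to each half-space $\{\pm\xi_i\ge\Lambda\}$. If $\Pi$ is the frequency projection onto $\{\max_i|\xi_i|\le\Lambda\}$, it follows by density that
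$$
\|(1-\Pi)w_n\|_{L^2(B_R)}\le C\Lambda^{-1/2}.
$$

For fixed $\Lambda$, all $y$-derivatives of $\Pi w_n$ are bounded in $L^q$. Moreover,
$$
-i\partial_t\Pi w_n=m(\eps_n^2D_t)\bigl(\Delta_y\Pi w_n+\Pi P_{\eps_n}F_n\bigr),
$$
where $m$ is a Mikhlin symbol equal to $(2+\tau)^{-1}$ for $\tau\ge-\frac32$. So $(\Pi w_n)$ is bounded in $W^{1,q'}(B_R)\cap L^q$, hence precompact in $L^2(B_R)$. This proves the first assertion. The second follows by choosing $\eps_n$ so small that $\|w_n-K_0F_n\|_q\to0$.
\end{proof}

\section{The nonvanishing property at the endpoint}\label{sec:nonv}

A \emph{frame} is a triple $\gamma=(x_0,O,\eps)\in\R^N\times O(N)\times(0,1]$. It acts isometrically on $L^{q'}$ by $T_\gamma f:=T^{q'}_\eps[f(x_0+O\,\cdot)]$.

\begin{theorem}\label{thm:nonv}
Let $(f_n)$ be bounded in $L^{q'}$ with $\limsup|\ps{\mR f_n}{f_n}|>0$. Then there are frames $\gamma_n=(x_n,O_n,\eps_n)$ such that $T_{\gamma_n}f_n\weakto F\ne0$ along a subsequence. One may assume that either $\eps_n\to0$, or $\gamma_n=(x_n,I,1)$ for all $n$.
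\end{theorem}

We need the compactness theorem which is deduced from the refined Stein--Tomas inequality in \cite[Section 5.1]{FLS}.

\begin{theorem}[Frank, Lieb and Sabin]\label{thm:FLS}
Let $(g_n)$ be bounded in $L^2(\Sph^{N-1})$ with $\|\check g_n\|_q\not\to0$. Then there are $x_n\in\R^N$, $O_n\in O(N)$, a bounded sequence $\eps_n>0$ and $\beta\in\cC_c(\R^{N-1})$ such that
\begin{equation}\label{eq:FLS}
\int_{\Sph^{N-1}}e^{ix_n\cdot O_n\omega}g_n(O_n\omega)\,\overline{\beta_{\eps_n}(\omega)}\,d\sigma(\omega)\not\to0,
\end{equation}
where $\beta_\eps(\omega):=\eps^{-\frac{N-1}2}\omega_N^{-N/2}\beta\bigl(\frac{\omega'}{\eps\omega_N}\bigr)1_{\{\omega_N>0\}}$.
\end{theorem}

Call a bounded sequence $(f_n)\subset L^{q'}$ \emph{null} if $T_{\gamma_n}f_n\weakto0$ for every sequence of frames. This property is preserved by rotations and, by dominated convergence, by convolution with a fixed $L^1$ function. It is also preserved by multiplication with $1_{H_n}$, for arbitrary half-spaces $H_n$. Indeed, frames map half-spaces to half-spaces, and the characteristic functions of these converge a.e. along subsequences.

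\begin{lemma}\label{lem:null}
If $(f_n)$ is null, then $\|\wh f_n\|_{L^2(\Sph^{N-1})}\to0$.
\end{lemma}

\begin{proof}
The restrictions $g_n$ of $\wh f_n$ to the sphere are bounded in $L^2$, and $\|g_n\|_{L^2}^2=\ps{f_n}{\check g_n}$. If the assertion fails, Theorem~\ref{thm:FLS} applies. We pass to a subsequence on which the integral in \eqref{eq:FLS} stays away from zero and $\eps_n$ converges. That integral equals $\ps{f_n(x_n+O_n\cdot)}{\check\beta_{\eps_n}}$.

If $\lim\eps_n>0$, then $\check\beta_{\eps_n}$ converges in $L^q$, so the integral tends to zero. If $\eps_n\to0$, we write it as $\ps{T_{\gamma_n}f_n}{T^q_{\eps_n}\check\beta_{\eps_n}}$. The second factor converges in $L^q$ by \eqref{eq:ext} and Lemma~\ref{lem:conv}(i), so the integral again tends to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonv}]
The last assertion follows from the first by passing to a subsequence on which $O_n$ and $\eps_n$ converge. It thus suffices to prove $\ps{\mR f_n}{f_n}\to0$ for a null sequence, and we may assume $f_n\in\cS$. Write $1=\chi_0+\sum_{i=1}^M\chi_i^2$ with smooth real functions, where $\chi_0$ vanishes near $\Sph^{N-1}$ and each $\chi_i$, $i\ge1$, is supported in a ball of radius $\frac12$ centered on $\Sph^{N-1}$.

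The kernel $\Phi_0$ of $\chi_0/(|\zeta|^2-1)$ is $O(|x|^{2-N})$ and decays rapidly, so it lies in $L^{q/2}$. For $\phi\in\cC^\infty_c$, the frames with $\eps=1$ show that $\|\phi*f_n\|_\infty\to0$, and hence $\|\phi*f_n\|_q\to0$. By density and Young's inequality, $\|\Phi_0*f_n\|_q\to0$.

Now let $i\ge1$. After a rotation, $\supp\chi_i\subset B_{1/2}(e_N)$. Put $\kappa(\xi):=\sqrt{1-|\xi|^2}$ and define a null sequence $(h_n)$ by $\wh h_n=\chi_i(\tau+\kappa)^{-1/2}\wh f_n$. The contribution of $\chi_i^2$ is
\begin{equation}\label{eq:CK}
\pv\!\int\frac{|\wh h_n|^2}{\tau-\kappa(\xi)}\,d\zeta=\frac i2\iint\sgn(t-s)\ps{a_n(s)}{a_n(t)}_{L^2(\R^{N-1})}\,ds\,dt,
\end{equation}
where $a_n(t):=e^{-it\kappa(D_y)}h_n(t)$. For every interval $I$,
$$
\Bigl\|\int_Ia_n\,dt\Bigr\|_{L^2}\le C\|\cF(1_I(t)h_n)\|_{L^2(\Sph^{N-1})}\le C\min\{\|1_I(t)h_n\|_{q'},\eta_n\},
$$
where $\eta_n\to0$ independently of $I$. This follows from Lemma~\ref{lem:null}, since $(1_{I_n}(t)h_n)$ is null for any intervals $I_n$.

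By successive bisection, divide $\R$ into $2^\ell$ intervals carrying equal shares of $\int|h_n|^{q'}$, for $\ell=1,2,\dots$. Up to a set on which the integrand of \eqref{eq:CK} vanishes a.e., $\{s\ne t\}$ is the disjoint union of the products $I\times I'$ of distinct intervals with the same parent. The sign of $t-s$ is constant on each product. Hence \eqref{eq:CK} is bounded by
$$
C\sum_{\ell\ge1}2^\ell\min\{2^{-2\ell/q'},\eta_n^2\},
$$
which tends to zero because $q'<2$.
\end{proof}

\section{The dual variational framework and its limit problem}\label{sec:dual}

For real $g\in L^{q'}_Q$, let $B(g):=\ps{\mR(Qg)}{Qg}$. We consider the constants
$$
S(Q):=\sup_{|g|_{q'}=1}B(g),\qquad S_0:=\sup_{\|F\|_{q'}=1}\ps{K_0F}F ,
$$
where $F$ is complex-valued. Both are finite. They are positive, since the kernel of $\mR$ is positive near the origin and the symbol of $K_0$ is positive on an open set. The Euler--Lagrange equation for $S_0$ is the mass-critical Schr\"odinger equation with opposite scattering states at $t=\pm\infty$. Solutions of this type were constructed by Carles \cite{Ca}, although we shall not use them.

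We need the Fourier expansions
\begin{equation}\label{eq:harm}
|\cos\theta|^{q-2}\cos\theta=\sum_{j\text{ odd}}c_je^{ij\theta},\qquad|\cos\theta|^q=\sum_{l\text{ even}}d_le^{il\theta}.
\end{equation}
Here $d_l=\frac12(c_{l-1}+c_{l+1})$, and Cauchy's beta integral gives
$$
c_j=c_{-j}=\frac{2^{1-q}\,\Gamma(q)}{\Gamma(\frac{q+1+j}2)\,\Gamma(\frac{q+1-j}2)} .
$$
In particular $d_0=c_1>0$. The set $J:=\{j\text{ odd}:c_j\ne0\}$ consists of all odd integers if $N\ge4$, since then $2<q<4$. If $N=3$, then $J=\{\pm1,\pm3\}$. Both functions in \eqref{eq:harm} are of class $\cC^1$, so $\sum|c_j|$, $\sum j^2c_j^2$ and $\sum l^2d_l^2$ are finite. We put
$$
S_\infty:=2c_1^{2/q}S_0,\qquad r(Q):=\frac1{c_1}\sum_{j\in J\setminus\{1\}}|c_j|\max_{|\mu|=|j-1|}|Q_\mu| .
$$
For a complex function $F$, we write $F_{[j]}:=|F|e^{ij\arg F}$.

\begin{proposition}\label{prop:alt}
Let $\lambda>0$, let $(u_n)$ be a bounded sequence of real functions in $L^q$, and put $f_n:=Q|u_n|^{q-2}u_n$. Assume that $|u_n|_q\to1$ and $\|\lambda u_n-\mR f_n\|_q\to0$. Then one of the following holds along a subsequence.
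\begin{itemize}
\item[(a)] There are $z_n\in k\Z^N$ such that $u_n(\cdot+z_n)\to u\ne0$ in $L^q_\loc$, and $\lambda u=\mR(Q|u|^{q-2}u)$.
\item[(b)] There are frames with $\eps_n\to0$ and $T_{\gamma_n}f_n\weakto F\ne0$. If $r:=r(Q)<1$, then
\begin{equation}\label{eq:level}
\lambda\le\Bigl(\frac{1+r}{1-r}\Bigr)^2\,2c_1^{2/q}\,\frac{\ps{K_0F}F}{\|F\|_{q'}^2}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Since $\ps{\mR f_n}{f_n}\to\lambda$, Theorem~\ref{thm:nonv} applies. If the frames are translations, we may take them in $k\Z^N$, and (a) follows from Theorem~\ref{thm:known}(iii). So assume that $\eps_n\to0$, $O_n\to O$ and $r<1$. Set
$$
Q_n(x):=Q(x_n+O_nD_{\eps_n}^{-1}x),\qquad\tilde u_n(x):=\eps_n^{-\frac{N+1}q}u_n(x_n+O_nD_{\eps_n}^{-1}x).
$$
A real function is twice the real part of its frequency projection onto $\{\tau>0\}$. Therefore
$$
\tilde u_n=\frac2\lambda\Re\bigl(e^{it/\eps_n^2}P_{\eps_n}K_{\eps_n}T_{\gamma_n}f_n\bigr)+o(1)\qquad\text{in }L^q.
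$$
Let $w:=\frac2\lambda K_0F$ and $W_n:=\Re(e^{it/\eps_n^2}w)$. Lemma~\ref{lem:loc} shows that $\tilde u_n-W_n\to0$ in $L^2_\loc$. Since $T_{\gamma_n}f_n=e^{-it/\eps_n^2}Q_n|\tilde u_n|^{q-2}\tilde u_n$, it follows that $F$ is also the weak limit of
\begin{equation}\label{eq:twoscale}
e^{-it/\eps_n^2}Q_n|W_n|^{q-2}W_n=\sum_{j\in J}c_j\,Q_ne^{i(j-1)t/\eps_n^2}\,|w|^{q-2}w_{[j]} .
\end{equation}

Along a subsequence, $Q_ne^{ilt/\eps_n^2}$ has a weak$^*$ limit $\beta_l\in L^\infty$ for every $l\in\Z$. The term of its Fourier series with index $\mu$ has frequency $D_{\eps_n}^{-1}(O_n^T\mu+le_N)$. It therefore tends weakly to zero unless $\mu=-lOe_N$. The tails of the series are small in $L^2_\loc$ uniformly in $n$, by periodicity. Hence $\beta_0=1$ and $|\beta_l|\le|Q_{-lOe_N}|$, and \eqref{eq:twoscale} gives
$$
\bigl|F-c_1|w|^{q-2}w\bigr|\le rc_1|w|^{q-1}.
$$
Put $a:=\ps wF=\frac2\lambda\ps{K_0F}F$. Then
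\begin{equation}\label{eq:a}
a\ge(1-r)c_1\|w\|_q^q>0,\qquad\|F\|_{q'}\le(1+r)\,c_1^{1/q}\Bigl(\frac a{1-r}\Bigr)^{1/q'}.
\end{equation}
Pairing \eqref{eq:twoscale} with $w$ and taking real parts shows that $\int Q_n|W_n|^q\to a$. By convexity,
$$
1+o(1)=\int Q_n|\tilde u_n|^q\ge\int Q_n|W_n|^q-C\int|w|^{q-1}|\tilde u_n-W_n|=a+o(1).
$$
So $a\le1$. As $1<2/q'<2$, \eqref{eq:level} now follows from \eqref{eq:a}.
\end{proof}

\begin{lemma}\label{lem:C}
Assume that
\begin{equation}\label{eq:gap}
r(Q)<1\qquad\text{and}\qquad S(Q)>\Bigl(\frac{1+r(Q)}{1-r(Q)}\Bigr)^2S_\infty .
\end{equation}
Then the following holds.
\begin{itemize}
\item[(C)] Every maximizing sequence for $S(Q)$ has a subsequence which converges in $L^{q'}_Q$ after translations by periods of $Q$.
\end{itemize}
If $Q\equiv1$ and the supremum is restricted to radial functions, then {\rm(C)} holds without translations and without assuming \eqref{eq:gap}.
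\end{lemma}

\begin{proof}
Let $S$ be the supremum and $(g_n)$ a maximizing sequence. The functional $S|g|_{q'}^2-B(g)$ is nonnegative and tends to zero along $(g_n)$. Its derivative is uniformly continuous on bounded sets, so it tends to zero as well. With $u_n:=S^{-1}\mR(Qg_n)$, this gives $g_n-|u_n|^{q-2}u_n\to0$ in $L^{q'}_Q$.

Proposition~\ref{prop:alt} thus applies with $\lambda=S$, and \eqref{eq:gap} excludes (b). In case (a) we have $|u|_q>0$ and
$$
S|u|_q^q=B(|u|^{q-2}u)\le S|u|_q^{2q/q'},
$$
so $|u|_q\ge1$. Hence $u_n(\cdot+z_n)\to u$ in $L^q_Q$, and (C) follows.

In the radial case the supremum is still positive and the derivative is radial, so Proposition~\ref{prop:alt} applies again. Suppose that $\eps_n\to0$. The set $x_n+O_nD_{\eps_n}^{-1}B_R$ lies in a slab of width $2R/\eps_n$. It therefore covers a fraction $O(\eps_n^{1/2})$ of each sphere $\{|x|=\rho\}$ with $\rho\ge\eps_n^{-3/2}$, and the integral of $|f_n|^{q'}$ over this part tends to zero. The remaining part corresponds to a subset of $B_R$ of measure $O(\eps_n^{1/2})$. Hence $T_{\gamma_n}f_n\to0$ in $L^1(B_R)$, which excludes (b). Finally, radial symmetry forces $(z_n)$ in (a) to be bounded.
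\end{proof}

The next two lemmas contain all that we need to know about the limit problem.

\begin{lemma}\label{lem:max}
We have $S(1)\ge S_\infty$, and $S_0$ is attained.
\end{lemma}

\begin{proof}
Let $(F_n)$ be a maximizing sequence for $S_0$ and $w_n:=|F_n|^{q'-2}F_n$. As in the preceding proof, $K_0F_n-S_0w_n\to0$ in $L^q$. Put $u_n:=c_1^{-1/q}\Re\,(T^q_{\eps_n})^{-1}w_n$. By \eqref{eq:harm},
$$
|u_n|^{q-2}u_n=2c_1^{-1/q'}\Re\sum_{j>0}c_j\,(T^{q'}_{\eps_n})^{-1}\bigl[e^{i(j-1)t/\eps_n^2}(F_n)_{[j]}\bigr].
$$
If $\eps_n\to0$ fast enough, the Riemann--Lebesgue lemma and Lemma~\ref{lem:conv} give
$$
\|u_n\|_q\to1,\qquad\|\mR(|u_n|^{q-2}u_n)-S_\infty u_n\|_q\to0,\qquad\sup_{x\in\R^N}\int_{B_1(x)}|u_n|^q\to0 .
$$
In particular $S(1)\ge S_\infty$. We apply Proposition~\ref{prop:alt} with $Q\equiv1$ and $\lambda=S_\infty$. The third limit excludes (a). As $r=0$, \eqref{eq:level} says that $F/\|F\|_{q'}$ is a maximizer for $S_0$.
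\end{proof}

\begin{lemma}\label{lem:reg}
Every maximizer $F$ for $S_0$ belongs to $W^{1,q'}\subset L^2$ and satisfies
\begin{equation}\label{eq:tail}
\int_{\{|t|>T\}}|F|^{q'}dx\le\frac CT\qquad\text{for }T>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $w:=|F|^{q'-2}F$ solves $S_0w=K_0(|w|^{q-2}w)$. Suppose that $w\notin W^{1,q}$. Then there are $h_n\to0$ in $\R^N$ such that $\delta_n:=\|w(\cdot+h_n)-w\|_q$ satisfies $\delta_n/|h_n|\to\infty$. The functions $z_n:=(w(\cdot+h_n)-w)/\delta_n$ have norm one and tend to zero as distributions. Moreover, $z_n=K_0G_n$ with
$$
|G_n|\le C\bigl(|w|^{q-2}+|w(\cdot+h_n)|^{q-2}\bigr)|z_n| .
$$
So $(G_n)$ is bounded in $L^{q'}$, and Lemma~\ref{lem:loc} yields $z_n\to0$ in $L^2_\loc$. The factor in parentheses converges in $L^{q/(q-2)}$. Approximating its limit by bounded functions of compact support, we find that $G_n\to0$ in $L^{q'}$. This contradicts $\|z_n\|_q=1$.

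Thus $w\in W^{1,q}$ and $F\in W^{1,q'}$. The latter space embeds in $L^2$ because $\frac{2N}{N+2}<q'<2$. Also, $t\mapsto\|F(t)\|_{q'}^{q'}$ lies in $W^{1,1}(\R)$ and is therefore bounded.

For \eqref{eq:tail} we use the pseudo-conformal transformation. Let $t^*:=-1/t$ and $Z_t\phi(y):=(it)^{-\frac{N-1}2}e^{i|y|^2/2t}\phi(y/t)$. The operator $Z_t$ is unitary on $L^2(\R^{N-1})$, and $U_0(t)=Z_tU_0(t^*)\cF$. Hence
$$
U_0(t-s)=Z_tU_0(t^*-s^*)Z_s^{-1},\qquad\sgn(t-s)=\sgn(t)\sgn(s)\sgn(t^*-s^*).
$$
For $\tilde F(t):=\sgn(t)\,t^{-2}Z_tF(t^*)$, we obtain from \eqref{eq:K0} and density that
$$
\|\tilde F(t)\|_{q'}^{q'}=t^{-2}\|F(t^*)\|_{q'}^{q'},\qquad\ps{K_0\tilde F}{\tilde F}=\ps{K_0F}F .
$$
So $\tilde F$ is also a maximizer, and $\|\tilde F(t)\|_{q'}$ is bounded. This gives $\|F(t)\|_{q'}^{q'}\le Ct^{-2}$, which implies \eqref{eq:tail}.
\end{proof}

\section{Bragg resonance and the strict inequality}\label{sec:strict}

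\begin{theorem}\label{thm:strict}
Suppose that there is an active $\mu$, with $|\mu|\le4$ if $N=3$. Then $S(Q)>S_\infty$.
\end{theorem}

For $G\in L^{q'}$ and $\zeta\in\R^N$, let
$$
I_\eps(\zeta,G):=\ps{\mR h}h,\qquad\text{where }h(x)=\eps^{\frac{N+1}{q'}}e^{i\zeta\cdot x}G(D_\eps x).
$$
Then $\|h\|_2=\eps\|G\|_2$ and
\begin{equation}\label{eq:I}
|I_\eps(\zeta,G)|\le C\|G\|_{q'}^2,\qquad I_\eps(e_N,G)=I_\eps(-e_N,\bar G)=\ps{K_\eps G}G .
\end{equation}
We first average over the phase of a beam and over the translates of $Q$. This removes all interactions between different frequencies.

\begin{lemma}\label{lem:avg}
Let $\frac12\le\|F\|_{q'}\le1$, $O\in SO(N)$ and $0<\eps\le1$. Put $G_l:=|F|^{q'-1}F_{[l]}$. Then
\begin{equation}\label{eq:avg}
\sum_{j\in J}\sum_\mu c_j^2|Q_\mu|^2I_\eps(je_N+O^T\mu,F_{[j]})\le c_1^{2/q'}S(Q)+CV,
\end{equation}
where $C$ depends only on $N$ and $Q$, and
$$
V:=\sum_{(l,\mu)\ne(0,0)}d_l^2|Q_\mu|^2\Bigl|\int e^{iD_\eps^{-1}(le_N+O^T\mu)\cdot x}G_l\,dx\Bigr|^2 .
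$$
\end{lemma}

\begin{proof}
Consider the real functions
$$
g_\theta(x):=\eps^{\frac{N+1}{q'}}\sum_{j\in J}c_je^{ij(t+\theta)}F_{[j]}(D_\eps x).
$$
By \eqref{eq:harm}, $|g_\theta|^{q'}=\eps^{N+1}\sum_ld_le^{il(t+\theta)}G_l(D_\eps x)$. The weight $Q^z(x):=Q(Ox+z)$ has the same best constant as $Q$, so
$$
\ps{\mR(Q^zg_\theta)}{Q^zg_\theta}\le S(Q)\,Y^{2/q'},\qquad Y:=\int Q^z|g_\theta|^{q'}dx .
$$
Take the mean over $\theta\in[0,2\pi]$ and $z\in[0,k]^N$. By orthogonality, the mean of the left-hand side is the sum in \eqref{eq:avg}. Termwise integration is justified by Minkowski's inequality: for any periodic $\tilde Q$, the mean of $\|\tilde Q^zg\|_{q'}^2$ is at most $\|g\|_{q'}^2\sum|\tilde Q_\mu|^2$.

By Parseval's identity, $Y$ has mean $\bar Y=c_1\|F\|_{q'}^{q'}\in[\frac{c_1}4,c_1]$ and variance $V$. Since $1<2/q'<2$, the function $Y^{2/q'}$ exceeds its tangent at $\bar Y$ by at most $C(Y-\bar Y)^2$. This gives \eqref{eq:avg}.
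\end{proof}

For the rest of this section, $F$ is a maximizer for $S_0$. Note that
\begin{equation}\label{eq:norm}
2c_1^2S_0=c_1^{2/q'}S_\infty,\qquad\|\nabla F_{[j]}\|_{q'}\le C|j|,\qquad\|\nabla G_l\|_1\le C(1+|l|).
\end{equation}
By a \emph{splitting} we mean a pair of smooth functions $\chi,\psi\ge0$, constant outside a compact set, with $\chi+\psi^2=1$. If $\psi$ vanishes near $\zeta_0$, then Mikhlin's theorem, applied to $\psi(\zeta)(\zeta-\zeta_0)/|\zeta-\zeta_0|^2$, gives
\begin{equation}\label{eq:mikh}
\|\psi(D)h\|_{q'}\le C\|(\nabla-i\zeta_0)h\|_{q'} .
\end{equation}
For compactly supported $\psi$, the constant is uniform in $\zeta_0$ at distance at least $\frac12$ from $\supp\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:strict} in the case $r(Q)>0$]
Choose $O$ such that $\omega:=Oe_N$ satisfies $Q_{(1-j_0)\omega}\ne0$ for some $j_0\in J\setminus\{1\}$.

We first note that $I_\eps(\zeta_0,G)\to0$ as $\eps\to0$ if $\zeta_0=(\xi_0,\tau_0)\ne\pm e_N$. By \eqref{eq:I} it suffices to consider $\wh G\in\cC^\infty_c$, for which
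$$
I_\eps(\zeta_0,G)=\eps^2\pv\!\int\frac{|\wh G(\zeta)|^2}{|\zeta_0+D_\eps\zeta|^2-1}\,d\zeta .
$$
This is $O(\eps^2)$ if $|\zeta_0|\ne1$. Otherwise $\xi_0\ne0$, and it is $O(\eps)$, because the denominator divided by $\eps$ converges smoothly to $2\xi_0\cdot\xi$.

For $\eta\in\R^{N-1}$ with $|\eta|\ge1$, the Galilean transform
$$
F^\eta(y,t):=e^{i(\eta\cdot y-|\eta|^2t/2)}F(y-t\eta,t)
$$
is again a maximizer, since this transformation commutes with $K_0$. Apply Lemma~\ref{lem:avg} to $F^\eta$ and let $\eps\to0$. By dominated convergence and the Riemann--Lebesgue lemma, only the terms with $\mu=-l\omega$ survive in $V$. An integration by parts in $t$ bounds their sum by
$$
\sum_{l\ne0}d_l^2\Bigl|\int e^{il(\eta\cdot y+|\eta|^2t/2)}G_l\,dx\Bigr|^2\le C|\eta|^{-4}.
$$
Using \eqref{eq:I} and \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:res}
2\sum_{j\in J\setminus\{1\}}c_j^2|Q_{(1-j)\omega}|^2\ps{K_0F^\eta_{[j]}}{F^\eta_{[j]}}\le c_1^{2/q'}\bigl(S(Q)-S_\infty\bigr)+C|\eta|^{-4}.
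\end{equation}

Undoing the Galilean transformation turns $F^\eta_{[j]}$ into $e^{i(j-1)(\eta\cdot y+|\eta|^2t/2)}F_{[j]}$. Hence $\ps{K_0F^\eta_{[j]}}{F^\eta_{[j]}}$ is the value at $F_{[j]}$ of the quadratic form with symbol $\pv m_j^{-1}$, where
$$
m_j(\zeta):=2\tau+|\xi|^2+2(j-1)\,\eta\cdot\xi+j(j-1)|\eta|^2 .
$$
This form has the same bound on $L^{q'}$ as that of $K_0$. For $j\ne1$ we have $j(j-1)\ge2$, and so $0<m_j\le2j(j-1)|\eta|^2$ on $\{|\zeta|\le|\eta|/8\}$. Take a splitting with $\supp\chi\subset B_{1/8}$ and $\chi=1$ near $0$. Then
$$
|\eta|^2\ps{K_0F^\eta_{[j]}}{F^\eta_{[j]}}\ge\frac1{2j(j-1)}\int\chi\Bigl(\frac\zeta{|\eta|}\Bigr)|\wh{F_{[j]}}|^2d\zeta-C|\eta|^2\Bigl\|\psi\Bigl(\frac D{|\eta|}\Bigr)F_{[j]}\Bigr\|_{q'}^2 .
$$
The subtracted term is at most $Cj^2$, by \eqref{eq:mikh} and scaling. It tends to zero as $|\eta|\to\infty$, because functions with compact spectrum are dense in $W^{1,q'}$. Since $\sum j^2c_j^2<\infty$, Fatou's lemma shows that the left-hand side of \eqref{eq:res} is at least $c|\eta|^{-2}$ for large $|\eta|$, with $c>0$. Hence $S(Q)>S_\infty$.
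\end{proof}

In the case $r(Q)=0$ we have to keep $\eps$ positive. The following lemma bounds the resulting error.

\begin{lemma}\label{lem:loss}
There are functions $F^\eps$, bounded in $W^{1,q'}$ and with $\|F^\eps\|_{q'}\le1$, such that $F^\eps\to F$ in $L^2\cap L^{q'}$ and
$$
\ps{K_\eps F^\eps}{F^\eps}\ge S_0-o(\eps)\qquad\text{as }\eps\to0 .
$$
\end{lemma}

\begin{proof}
We claim that, for $G\in\cS$,
\begin{equation}\label{eq:diff}
|\ps{(K_\eps-K_0)G}G|\le C\eps^2\|\partial_tG\|_{q'}\|(1+|t|)\partial_tG\|_{q'} .
\end{equation}
Take a splitting on $\R$ with $\supp\chi\subset[-\frac12,\frac12]$ and $\chi=1$ near $0$. As in \eqref{eq:mikh}, $\|\psi(\eps^2D_t)G\|_{q'}\le C\eps^2\|\partial_tG\|_{q'}$. So the contribution of $\psi^2(\eps^2\tau)$ obeys \eqref{eq:diff}.

For $0\le b\le\eps^2$, let $M_b:=\pv(2\tau+|\xi|^2+b\tau^2)^{-1}$ be the symbol of $K_{\sqrt b}$. On the support of $\chi(\eps^2\tau)$ we have $2+2b\tau\ge1$. There the chain rule gives $\partial_bM_b=\frac{\tau^2}{2+2b\tau}\partial_\tau M_b$ in the sense of distributions. Consequently,
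$$
\frac d{db}\int M_b\,\chi(\eps^2\tau)|\wh G|^2d\zeta=-\int M_b\,\partial_\tau\Bigl[\frac{\chi(\eps^2\tau)}{2+2b\tau}\,|\wh{\partial_tG}|^2\Bigr]d\zeta .
$$
The fraction and its $\tau$-derivative are uniformly bounded multipliers on $L^{q'}$, and the operators $K_{\sqrt b}$ are uniformly bounded. So the right-hand side is bounded by $C\|\partial_tG\|_{q'}\|(1+|t|)\partial_tG\|_{q'}$. Integration in $b$ proves \eqref{eq:diff}.

By density, \eqref{eq:diff} holds for $F_T:=\chi(t/T)F$, $T\ge1$. These functions are bounded in $W^{1,q'}$, and $\|t\,\partial_tF_T\|_{q'}=o(T)$ as $T\to\infty$, by dominated convergence. Since $K_0F=S_0|F|^{q'-2}F$, estimate \eqref{eq:tail} gives
$$
\ps{K_0F_T}{F_T}\ge S_0-2S_0\int|F|^{q'-1}|F-F_T|-C\|F-F_T\|_{q'}^2\ge S_0-\frac CT .
$$
For $T=A/\eps$ with $A$ fixed, we thus have
$$
\limsup_{\eps\to0}\eps^{-1}\bigl(S_0-\ps{K_\eps F_T}{F_T}\bigr)\le C/A .
$$
It remains to let $A=A(\eps)\to\infty$ sufficiently slowly.
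\end{proof}

Assume now that $r(Q)=0$, and let $\mu_0$ be the active frequency in Theorem~\ref{thm:strict}. Then $|\mu_0|$ is not an even integer, so $\bigl|j_0-|\mu_0|\bigr|<1$ for some positive $j_0\in J$. For $\zeta,\mu\ne0$ we write
$$
|O\zeta+\mu|^2-1=2|\zeta||\mu|\,X,\qquad X:=\mu^\circ\cdot O\zeta^\circ+a(\zeta,\mu),\qquad a(\zeta,\mu):=\frac{|\zeta|^2+|\mu|^2-1}{2|\zeta||\mu|}.
$$
We have $a(je_N,\mu)>0$ for all $j\in J$, and $a_0:=a(j_0e_N,\mu_0)<1$. The Bragg condition $|j_0\omega+\mu_0|=1$ therefore defines an $(N-2)$-dimensional sphere
$$
\Sigma:=\{\omega\in\Sph^{N-1}:\ \mu_0^\circ\cdot\omega+a_0=0\}.
$$

Fix a nonnegative $\varphi\in\cC^\infty_c((1,2))$, $\varphi\not\equiv0$. For small $\delta>0$ we choose $O\in SO(N)$ at random, with density $\rho(Oe_N)$ relative to the normalized Haar measure, where
$$
\rho(\omega):=\frac{C_\delta}\delta\,\varphi\Bigl(\frac{\mu_0^\circ\cdot\omega+a_0}\delta\Bigr).
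$$
The normalizing constants $C_\delta$ are bounded. We write $\PP$ and $\E$ for probability and expectation, and we consider the averaged symbol
$$
M_\mu^\delta(\zeta):=\frac1{2|\zeta||\mu|}\,\pv\E\,\frac1X .
$$
Let $\Omega:=\{|\zeta|\ge\frac14\}$ if $N\ge4$. If $N=3$, let $\Omega$ be a union of closed balls around the four points $je_N$, $j\in J$. We take them so small that $|\zeta|\ge\frac14$ on $\Omega$ and that $a(\zeta,\mu)$ stays away from $\pm1$, uniformly for $\zeta\in\Omega$ and active $\mu$. This is possible because no active $\mu$ has length $2$ or $4$, and $a\to\infty$ as $|\mu|\to\infty$.

\begin{lemma}\label{lem:symbol}
\begin{itemize}
\item[(i)] $\delta|M^\delta_\mu(\zeta)|\le C$ for all $\zeta\in\Omega$, all active $\mu$ and all small $\delta$.
\item[(ii)] Let $j\in J$, let $\mu$ be active, and let $\zeta_\delta=je_N+o(\delta)$ as $\delta\to0$. Then $\liminf\delta M^\delta_\mu(\zeta_\delta)\ge0$. For $(j,\mu)=(j_0,\mu_0)$, this lower limit is at least $(6j_0|\mu_0|)^{-1}$.
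\end{itemize}
\end{lemma}

\begin{proof}
The density $\tilde\rho$ of $O\zeta^\circ$ on $\Sph^{N-1}$ is obtained by averaging $O\mapsto\rho(Oe_N)$ over the cosets of the stabilizer of $\zeta^\circ$. Hence $\tilde\rho\le C\delta^{-1}$ and $|\nabla\tilde\rho|\le C\delta^{-2}$. The density of $\mu^\circ\cdot O\zeta^\circ$ vanishes outside $[-1,1]$, and there it equals
$$
\nu(s)=c\,(1-s^2)^{\frac{N-3}2}\int_{\Sph^{N-1}\cap\mu^\perp}\tilde\rho\bigl(s\mu^\circ+\sqrt{1-s^2}\,e\bigr)\,de .
$$
If $N\ge4$, then $\nu(\pm1)=0$ and $|\nu'(s)|\le C\delta^{-2}+C\delta^{-1}(1-s^2)^{-1/2}$. If $N=3$, then $|\nu'|\le C\delta^{-2}$ in a fixed neighborhood of $-a$, by the choice of $\Omega$. In both cases,
$$
|\nu(-a+s)-\nu(-a-s)|\le C\delta^{-3/2}s^{1/2}\qquad\text{for }0<s\le\delta .
$$
Let $0<\eta\le1\le L$. Splitting the expectation at $|X|=\eta\delta$ and $|X|=L\delta$, we get
\begin{equation}\label{eq:pv}
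\delta\,\Bigl|\pv\E\frac1X\Bigr|\le C\eta^{1/2}+\eta^{-1}\PP(|X|\le L\delta)+L^{-1}.
\end{equation}
The choice $\eta=L=1$ proves (i).

In the situation of (ii) we have, uniformly in $O$ and with $\omega=Oe_N$,
$$
X=\sgn(j)\,\mu^\circ\cdot\omega+a(je_N,\mu)+o(\delta).
$$
Suppose first that $\sgn(j)\mu^\circ=\mu_0^\circ$ and $a(je_N,\mu)=a_0$. Then $\frac\delta2\le X\le3\delta$ almost surely for small $\delta$, so $\delta M^\delta_\mu(\zeta_\delta)\ge(6|\zeta_\delta||\mu|)^{-1}$.

Otherwise the hyperplane $\{\sgn(j)\mu^\circ\cdot\omega+a(je_N,\mu)=0\}$ differs from the one containing $\Sigma$, since both constant terms are positive. As $N\ge3$, it meets $\Sigma$ in a null set. The law of $\omega$ converges weakly to the uniform measure on $\Sigma$, so $\PP(|X|\le L\delta)\to0$ for every $L$. By \eqref{eq:pv}, $\delta M^\delta_\mu(\zeta_\delta)\to0$.
\end{proof}

The bound \eqref{eq:pv} also holds with $X/(X^2+\kappa^2)$ in place of $1/X$, uniformly in $\kappa>0$. Together with Theorem~\ref{thm:known}(i), this allows us to interchange the expectation and the principal value below.

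\begin{proof}[Proof of Theorem~\ref{thm:strict} (completed)]
By Lemma~\ref{lem:loss}, we can choose $\delta=\delta(\eps)\to0$ with $\delta/\eps\to\infty$ so slowly that
\begin{equation}\label{eq:delta}
\ps{K_\eps F^\eps}{F^\eps}\ge S_0-o(\eps^2/\delta).
\end{equation}
We apply \eqref{eq:avg} to $F^\eps$ and take expectations. The gradient bounds in \eqref{eq:norm} hold for $F^\eps$, uniformly in $\eps$. Let $h_j(x):=\eps^{\frac{N+1}{q'}}e^{ijt}F^\eps_{[j]}(D_\eps x)$, so that
\begin{equation}\label{eq:hj}
\|(\nabla-ije_N)h_j\|_{q'}\le C\eps|j| .
\end{equation}

\emph{The terms with $\mu=0$.} By \eqref{eq:I}, \eqref{eq:norm} and \eqref{eq:delta}, the terms $j=\pm1$ contribute at least $c_1^{2/q'}S_\infty-o(\eps^2/\delta)$. For $|j|\ge3$, take a splitting with $\psi=1$ on $B_{3/2}$ and $\supp\psi\subset B_2$. The symbol of $\mR$ is positive on $\supp\chi$, so \eqref{eq:mikh} and \eqref{eq:hj} give
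$$
\ps{\mR h_j}{h_j}\ge-C\|\psi(D)h_j\|_{q'}^2\ge-C\eps^2j^2 .
$$
Together these terms contribute at least $-C\eps^2$.

\emph{The terms with active $\mu$.} Take a splitting with $\supp\chi\subset\Omega$ and $\chi=1$ near every $je_N$, $j\in J$. If $N\ge4$, we require $\supp\psi\subset B_{1/2}$. The contribution of $\psi^2$ is again $O(\eps^2j^2)$, uniformly in $O$ and $\mu$. Therefore
$$
\frac\delta{\eps^2}\,\E\,I_\eps(je_N+O^T\mu,F^\eps_{[j]})\ge\int\delta\,(\chi M^\delta_\mu)(je_N+D_\eps\zeta)\,|\wh{F^\eps_{[j]}}(\zeta)|^2d\zeta-C\delta j^2 .
$$
By Lemma~\ref{lem:symbol}(i), the right-hand side is at least $-Cj^2$. Moreover, $F^\eps_{[j]}\to F_{[j]}$ in $L^2$, and $D_\eps\zeta=o(\delta)$ for fixed $\zeta$. By Lemma~\ref{lem:symbol}(ii) and Fatou's lemma, the lower limit of the right-hand side is nonnegative, and it is positive for $(j_0,\mu_0)$. Since $\sum j^2c_j^2|Q_\mu|^2<\infty$, these terms together contribute at least $c\,\eps^2/\delta$ for small $\eps$, with $c>0$.

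\emph{The variance.} Integration by parts gives, with $\omega=Oe_N$,
$$
\E V\le C\eps^2\sum_{(l,\mu)\ne(0,0)}(1+l^2)\,d_l^2\,|Q_\mu|^2\;\E\,|l\omega+\mu|^{-2}.
$$
If $l=0$ or $\mu=0$, then $|l\omega+\mu|$ is bounded away from zero. If $N=3$, this is true of all nonzero terms, since then $|l|\le4$ and no active $\mu$ has length $2$ or $4$. If $N\ge4$ and $l,\mu\ne0$, we use $|l\omega+\mu|^2\ge|l||\mu|\,|\omega+\sgn(l)\mu^\circ|^2$ to get
$$
\E\,|l\omega+\mu|^{-2}\le\frac C\delta\sup_{e\in\Sph^{N-1}}\int_{\supp\rho}\frac{d\sigma(\omega)}{|\omega-e|^2}=o(1/\delta).
$$
The last step holds because the singularity is integrable for $N-1\ge3$ and $\sigma(\supp\rho)\to0$. Thus $\E V=o(\eps^2/\delta)$ in all cases.

Altogether, \eqref{eq:avg} yields
$$
c_1^{2/q'}\bigl(S(Q)-S_\infty\bigr)\ge\bigl(c-o(1)\bigr)\frac{\eps^2}\delta ,
$$
and the right-hand side is positive for small $\eps$.
\end{proof}

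\section{Existence at the Stein--Tomas exponent}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
In this proof $Q$ denotes the original $\Z^N$-periodic weight, nonconstant and normalized to have mean value $1$. We write $S_k:=S(Q(\cdot/k))$ and
$$
r_k:=r(Q(\cdot/k))=\frac1{c_1}\sum_{j\in J\setminus\{1\}}|c_j|\max\bigl\{|\wh Q(m)|:\ 2\pi|m|=k|j-1|\bigr\},
$$
with $\max\varnothing=0$. Let $I:=(0,\infty)$ if $N\ge4$, and $I:=[k_Q,\infty)$ if $N=3$. By Theorem~\ref{thm:strict}, $S_k>S_\infty$ for every $k\in I$.

Define $E$ as the set of $k\in I$ for which $Q(\cdot/k)$ violates \eqref{eq:gap}. By Lemma~\ref{lem:C}, it remains to show that $E$ has the properties stated in Theorems~\ref{thm:main} and~\ref{thm:three}. If $k\in E$, then $r_k>0$, which gives the asserted inclusions. We now show that $E$ accumulates neither in $I$ nor at infinity.

Let $\bar k\in I$. Each term of the series for $r_k$ vanishes in a punctured neighborhood of $\bar k$. By dominated convergence, $r_k\to0$ as $k\to\bar k$, $k\ne\bar k$. Testing with $g\in\cC_c(\R^N)$ shows that $S(\cdot)$ is lower semicontinuous under bounded $L^1_\loc$-convergence of the weights. Hence $\liminf_{k\to\bar k}S_k\ge S_{\bar k}>S_\infty$, and \eqref{eq:gap} holds in a punctured neighborhood of $\bar k$.

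As $k\to\infty$, we have $r_k\to0$ because $\wh Q(m)\to0$ as $|m|\to\infty$. Since $Q$ is nonconstant, it has a Lebesgue point $x_0$ with $Q(x_0)>1$. Then $Q(x_0+\cdot/k)\to Q(x_0)$ in $L^1_\loc$. Translation invariance, lower semicontinuity and Lemma~\ref{lem:max} give
$$
\liminf_{k\to\infty}S_k\ge Q(x_0)^{2/q}S(1)>S_\infty .
$$
So \eqref{eq:gap} holds for all large $k$.
\end{proof}

\section{Existence below the Stein--Tomas exponent}\label{sec:below}

We return to the normalization of the introduction. All functions are now real. If $Q$ is constant, we restrict all spaces and suprema to radial functions and omit the translations.

\begin{theorem}\label{thm:below}
Assume {\rm(C)}. Then there is $p_0<q$ such that, for every $p\in(p_0,q]$, the equation $u=\mR(Q|u|^{p-2}u)$ has a nontrivial solution $u\in L^p\cap L^q$ with $Q|u|^{p-2}u\in L^{q'}$.
\end{theorem}

Write $S=S(Q)$, and let $\cM$ be the set of maximizers. By (C), it is nonempty and compact up to translations by periods. Fix $s\in(\frac{2N}{N-1},q)$ and define $b$ by $\frac1b=\frac1s+\frac2{N+1}$. Since $\frac2{N+1}=\frac{q-2}q$, we have
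\begin{equation}\label{eq:b}
1<b<q',\qquad\frac s{q-1}<b .
\end{equation}

\begin{lemma}
The set $\cM$ is bounded in $L^b_Q$.
\end{lemma}

\begin{proof}
For $g\in\cM$, put $u:=S^{-1}\mR(Qg)$. Then $g=|u|^{q-2}u$ on $\{Q>0\}$, and $u=\mR(Wu)$ with $W:=S^{-1}Q|u|^{q-2}$. After translation, $W$ lies in a fixed compact subset of $L^{\frac{N+1}2}$. So $W=W_1+W_2$, where $\|W_1\|_{\frac{N+1}2}$ is as small as we wish, and $W_2$ is bounded with bounded support, uniformly in $g$.

By Theorem~\ref{thm:known}(ii), we can arrange that $z\mapsto\mR(W_1z)$ has norm at most $\frac12$ on both $L^q$ and $L^s$. Moreover, $\mR(W_2u)$ is bounded in $L^q\cap L^s$. Solving $u-\mR(W_1u)=\mR(W_2u)$ by a Neumann series gives $\|u\|_s\le C$. Hence $|g|_b\le C\|u\|_q^{q-2}\|u\|_s\le C$.
\end{proof}

Let $A:=1+\sup_{g\in\cM}|g|_b$. For $s<p\le q$ and $\sigma>0$, we maximize $B(e^{-\sigma|x|}g)$ subject to
\begin{equation}\label{eq:constr}
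|g|_{p'}\le1,\qquad|g|_b\le A .
\end{equation}
Since $b<q'\le p'$, H\"older's inequality gives $|g|_{q'}\le A^{\theta(p)}$ on this set, where $\theta(p)\to0$ as $p\to q$. The set is weakly compact in $L^{p'}_Q\cap L^b_Q$. The functional is weakly continuous on it, by Theorem~\ref{thm:known}(iii) and the decay of $e^{-\sigma|x|}$. So there is a maximizer $g=g_{p,\sigma}$.

Put $h:=e^{-\sigma|x|}g$ and $v:=\mR(Qh)$. The constraints are convex and hold strictly at $0$. Hence there are multipliers $\alpha,\beta\ge0$ such that
\begin{equation}\label{eq:KKT}
e^{-\sigma|x|}v=\alpha|g|^{p'-2}g+\beta|g|^{b-2}g\qquad\text{a.e. on }\{Q>0\},
\end{equation}
and each multiplier vanishes if its constraint holds strictly. Testing with $Qg$ gives $B(h)=\alpha+\beta A^b$.

\begin{lemma}\label{lem:inactive}
Let $p_n\to q$, $p_n\le q$, and $\sigma_n\to0$. Along a subsequence and after translations by periods, $h_n$ converges in $L^{q'}_Q$ to an element of $\cM$, $\alpha_n\to S$, and $\beta_n=0$ for large $n$.
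\end{lemma}

\begin{proof}
For $g\in\cM$ and $0<\kappa<1$, the function $(1-\kappa)g1_{\{|g|\le1/\kappa\}}$ satisfies \eqref{eq:constr} when $p$ is close to $q$. Hence $\liminf B(h_n)\ge S$. On the other hand, $|h_n|_{q'}\le|g_n|_{q'}\le1+o(1)$. So both norms tend to $1$, and (C) gives $h_n\to g\in\cM$ in $L^{q'}_Q$ after translation. Since
$$
|g_n-h_n|^{q'}\le|g_n|^{q'}-|h_n|^{q'}
$$
pointwise, we also have $g_n\to g$ in $L^{q'}_Q$. Furthermore, $v_n\to v:=\mR(Qg)$ in $L^q$, and $v=S|g|^{q'-2}g$ on $\{Q>0\}$.

We may assume that these limits hold a.e. with respect to $Q\,dx$, and that $\alpha_n\to\alpha$ and $\beta_n\to\beta$. On $Z:=\{Qg\ne0\}$, the translated exponential factor equals $h_n/g_n$ and tends to $1$. So \eqref{eq:KKT} yields
$$
(S-\alpha)|g|^{q'-1}=\beta|g|^{b-1}\qquad\text{a.e. on }Z.
$$
Suppose that $\alpha\ne S$. Then $|g|$ is constant on $Z$, so $v$ equals a nonzero constant on a subset of $Z$ of positive measure. As $v\in W^{2,q'}_\loc$, we have $\Delta v=0$ a.e. on that subset. But $-\Delta v=v+Qg\ne0$ there, because $v$ and $g$ have the same sign. Hence $\alpha=S$.

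Since $\beta_n\ge0$, equation \eqref{eq:KKT} now implies $|g_n|\le C|v_n|^{p_n-1}$ on $\{Q>0\}$. By Theorem~\ref{thm:known}(ii), $\|v_n\|_s\le CA$. Thus $\int Q|g_n|^{s/(p_n-1)}$ is bounded. By \eqref{eq:b} and H\"older's inequality, $(g_n)$ is bounded in $L^{b_1}_Q$ for some $b_1\in(1,b)$ and large $n$. Interpolation with the convergence in $L^{q'}_Q$ gives $|g_n|_b\to|g|_b<A$. So the second constraint holds strictly for large $n$, and $\beta_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
By Lemma~\ref{lem:inactive} and the compactness of $\cM$ up to translations, there are $p_0\in(s,q)$ and $\sigma_0,R>0$ with the following property. For $p_0<p\le q$ and $0<\sigma<\sigma_0$, we have $\beta=0$, $\frac S2\le\alpha\le2S$ and
\begin{equation}\label{eq:mass}
\int_{B_R(z)}Q|h|^{q'}dx\ge\frac12\qquad\text{for some period }z=z_{p,\sigma}.
\end{equation}
For these parameters, \eqref{eq:KKT} reads
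$$
Qh=\alpha^{1-p}e^{-p\sigma|x|}\,Q|v|^{p-2}v .
$$
Fix $p$, translate by $z_{p,\sigma}$, and let $\sigma\to0$ along a suitable sequence. Then $Qh\weakto f$ in $L^{q'}\cap L^b$, and $v\to v_0:=\mR f\in L^s\cap L^q$ in $L^q_\loc$. The factor $\alpha^{1-p}e^{-p\sigma|x+z|}$ converges locally uniformly to a constant $\kappa\ge0$.

As $p\le q$, it follows that $Qh\to\kappa Q|v_0|^{p-2}v_0=f$ in $L^{q'}_\loc$. By \eqref{eq:mass}, $\kappa>0$ and $v_0\ne0$. The function $u:=\kappa^{\frac1{p-2}}v_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:three}]
For nonconstant $Q$, take the set $E$ from Section~\ref{sec:end}. For constant $Q$, take $E=\varnothing$ and use the radial part of Lemma~\ref{lem:C}. In both cases (C) holds for the wave numbers in question.

For $p_0<p\le q$, Theorem~\ref{thm:below} gives a nontrivial solution of \eqref{eq:int}. By Theorem~\ref{thm:known}(iii), it solves the differential equation and satisfies \eqref{eq:far}. Its regularity follows from Proposition~\ref{prop:app}. The range $q<p<\frac{2N}{N-2}$ is \cite[Theorem 1.1]{EW}.
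\end{proof}

\appendix
\section{}

\begin{proposition}\label{prop:app}
Let $2<p\le q$ and $Q\in L^\infty$. If $u\in L^p\cap L^q$ solves $-\Delta u-u=Q|u|^{p-2}u$ in the sense of distributions, then $u\in W^{2,s}\cap\cC^{1,\alpha}$ for $p\le s<\infty$ and $0<\alpha<1$.
\end{proposition}

\begin{proof}
We have $u=(1-\Delta)^{-1}(2u+Q|u|^{p-2}u)$, and the kernel of $(1-\Delta)^{-1}$ lies in $L^c$ for $1\le c<\frac N{N-2}$. Suppose that $u\in L^a$ with $a\ge q$. Young's inequality gives $u\in L^{\tilde a}$ for every $\tilde a\in[a,\infty]$ with
$$
\frac1a-\frac1{\tilde a}<\frac2N-\frac{p-2}a .
$$
The right-hand side is at least $\frac2N-\frac2{N+1}$, so finitely many steps lead to $u\in L^\infty$. Then $2u+Q|u|^{p-2}u\in L^s$ for all $s\ge p$. The assertion follows from the Calder\'on--Zygmund estimate and Sobolev's embedding.
\end{proof}

\end{document}
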